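\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[a4paper,centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\dext}{\operatorname{diam}_{\mathrm{ext}}}
\newcommand{\dint}{\operatorname{diam}_{\mathrm{int}}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\LE}{\operatorname{LE}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\AvC}{\mathrm{AvC}}
\newcommand{\eps}{\varepsilon}

\title{Exact tail asymptotics for the three-dimensional uniform spanning tree, with applications to the Abelian sandpile}
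\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the extrinsic diameter, the intrinsic diameter and the volume of the past of the origin in the uniform spanning tree of $\Z^3$ have tails asymptotic to constant multiples of powers. The same holds for the $0$-tree of the $0$-wired forest. Li, Liu and Shiraishi had determined these tails up to subpolynomial factors. One ingredient is an exact description of the $0$-tree as a cluster of the uniform spanning tree in the vacant set of independent random interlacements. For the Abelian sandpile on $\Z^3$ we deduce exact asymptotics for waves, and the upper bounds $C/R$ and $Cn^{-1/3}$ for the tails of the avalanche diameter and the number of topplings. We also show that the first-wave identity behind the matching lower bounds stated in the earlier work is false. Those lower bounds are not proved here.
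\end{abstract}

\section{Introduction}

The \emph{uniform spanning tree} (UST) of $\Z^3$ is the limit of uniformly chosen spanning trees of large boxes. Pemantle \cite{Pem91} showed that this limit exists and is a single tree with one end. By Wilson's algorithm \cite{Wil96}, its branches are loop-erased random walks (LERW). Kozma \cite{Koz07} constructed the scaling limit of three-dimensional LERW, and Shiraishi \cite{Shi18} proved that it has a growth exponent $\beta\in(1,5/3]$. Convergence in the natural parametrization was obtained in \cite{LSnat,HLS24}, and the scaling limit of the tree itself in \cite{ACHS21}.

A scaling limit describes typical behaviour, whereas this paper is about two rare events. The first is that the \emph{past} $\fP$ of the origin, formed by the vertices whose path to infinity passes through $0$, is large. The second is that the \emph{$0$-tree} $\fT$, the component of $0$ in the forest where $0$ is wired to infinity, is large.

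Both events matter for the \emph{Abelian sandpile} \cite{Dha90}, because an avalanche splits into waves whose intensity is a multiple of the law of $\fT$ \cite{IKP94,JR08}. Bhupatiraju, Hanson and J\'arai \cite{BHJ17} used waves to bound avalanche exponents. Hutchcroft \cite{Hut20} found the tails of $\fP$, of $\fT$ and of avalanches up to constants for $d\ge5$, and Hutchcroft and Sousi \cite{HS23} treated the four-dimensional tree. Bou-Rabee \cite{BR26} recently proved that planar avalanches are finite.

The closest work to ours is that of Li, Liu and Shiraishi \cite{LLS26}. They identified the tail exponents of $\fP$ and $\fT$ in $\Z^3$, with upper bounds that lose a factor $R^{\eps}$. We remove this loss and show that the normalized tails converge.

\medskip

We now state the results. Put $\gamma:=3-\beta$. In the notation of \cite{LLS26}, $\beta=2-\alpha$ and $\gamma=1+\alpha$. We write $f\sim g$ if $f/g\to1$.

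\begin{thm}[The past]\label{thm:past}
There are $a_1,a_2,a_3\in(0,\infty)$ such that, as $R,n\to\infty$,
\begin{gather*}
\PP(\dext\fP\ge R)\sim a_1R^{-\gamma},\qquad
\PP(\dint\fP\ge n)\sim a_2n^{-\gamma/\beta},\\
\PP(|\fP|\ge n)\sim a_3n^{-\gamma/3}.
\end{gather*}
\end{thm}

\begin{thm}[The $0$-tree]\label{thm:zero}
There are $b_1,b_2,b_3\in(0,\infty)$ such that, as $R,n\to\infty$,
\begin{gather*}
\PP_0(\dext\fT\ge R)\sim b_1R^{-1},\qquad
\PP_0(\dint\fT\ge n)\sim b_2n^{-1/\beta},\\
\PP_0(|\fT|\ge n)\sim b_3n^{-1/3}.
\end{gather*}
\end{thm}

The three observables also converge jointly. For a finite tree $t\subset\Z^3$ let
\[
\Phi(t):=\bigl(\dext t,\ (\dint t)^{1/\beta},\ |t|^{1/3}\bigr).
\]

\begin{thm}[Joint asymptotics]\label{thm:joint}
Let $(t,\kappa)$ be $(\fP,\gamma)$ or $(\fT,1)$. There is a nonzero measure $\mathsf n$ on $[0,\infty)^3\setminus\{0\}$, finite outside each neighbourhood of $0$, such that $\mathsf n(\lambda\,\cdot)=\lambda^{-\kappa}\mathsf n$ for all $\lambda>0$ and
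\[
\lim_{R\to\infty}R^{\kappa}\,\E f\bigl(\Phi(t)/R\bigr)=\int f\,d\mathsf n
\]
for every bounded continuous $f$ that vanishes near $0$.
\end{thm}

In particular, $\Phi(t)/R$ has a limit law conditionally on $\dext t\ge R$.

Our treatment of the $0$-tree rests on the following identity. Take the random interlacement process of Sznitman \cite{Szn10}, independent of the UST $\U$, and let $T_x$ be the level at which it first covers $x$.

\begin{thm}[The $0$-tree inside the UST]\label{thm:coupling}
Let $\cC$ be the component of $0$ in the restriction of $\U$ to $\{x:T_x\ge T_0\}$. Then $\cC$ has the same law as $\fT$.
\end{thm}

This is close in spirit to Hutchcroft's interlacement Aldous--Broder dynamics \cite{Hut18,Hut20}, under which pasts evolve by deletion of the vertices hit by interlacements.

\medskip

We turn to the sandpile. Add a grain at $0$ to the stationary sandpile on $\Z^3$, whose law is $\mathbf P$. Let $\AvC$ be the set of vertices that topple, $\Av$ the total number of topplings, and $W_1,W_2,\dots$ the waves. Let $g:=G(0,0)/6$, where $G$ is the Green function of simple random walk.

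\begin{thm}[Waves and avalanches]\label{thm:sand}
As $R,n\to\infty$,
\[
\sum_{k\ge1}\mathbf P(\dext W_k\ge R)\sim gb_1R^{-1},\qquad
\sum_{k\ge1}\mathbf P(|W_k|\ge n)\sim gb_3n^{-1/3}.
\]
Moreover, for all $R,n\ge1$,
\begin{gather*}
cR^{-\gamma}\le\mathbf P(\dext\AvC\ge R)\le CR^{-1},\\
cn^{-\gamma/3}\le\mathbf P(|\AvC|\ge n)\le\mathbf P(\Av\ge n)\le Cn^{-1/3}.
\end{gather*}
\end{thm}

The upper bounds improve those of \cite[Theorems 1.5 and 1.6]{LLS26} by removing the $\eps$. Those theorems also state the lower bounds $cR^{-1}$ and $cn^{-1/3-\eps}$. In the May 2026 version, these are deduced from an identity between the law of the \emph{first} wave and that of $\fT$. Proposition \ref{prop:first} shows that this identity fails, even to leading order. We therefore do not use those lower bounds. We expect them to be true, but we have not been able to prove them. The lower bounds above come from the last wave, as in \cite{BHJ17}.

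\medskip

The proofs have two steps. The first gives upper bounds of the correct order. Like \cite{Sch00,BM11,ACHS21,LLS26}, it runs Wilson's algorithm from finer and finer meshes. Our meshes are random and translation invariant, and we sum over the first mesh that meets the tree. This avoids the union bound over a mesh of spacing $R^{1-\eps}$ that causes the loss in \cite{LLS26}. The second step biases the tree by its volume. Mass transport for $\fP$, and Theorem \ref{thm:coupling} for $\fT$, then turn the rare event into a question about typical finite subtrees of $\U$, to which the scaling limit applies.

Section \ref{sec:prelim} contains the background and the estimates common to both trees. Sections \ref{sec:past} and \ref{sec:zero} treat $\fP$ and $\fT$, and Section \ref{sec:sand} treats the sandpile.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Constants $c,C\in(0,\infty)$ may change from line to line. We use the $\ell^\infty$ norm $\|\cdot\|$, and write $B(x,r)=\{y\in\Z^3:\|y-x\|\le r\}$ and $B_r=B(0,r)$. For $z\in\R^3$, $[z]$ is a nearest lattice point.

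Let $G_0=G(0,0)$, and recall that $G(x,y)\asymp(1+\|x-y\|)^{-1}$. For finite $A$, let $e_A(x)$ be the probability that a walk from $x\in A$ never returns to $A$, and let $\Cp(A)=\sum_{x\in A}e_A(x)$. A walk from $y$ hits $A$ with probability $\sum_{x\in A}G(y,x)e_A(x)$. We have $\Cp(\{0\})=1/G_0$ and $\Cp(B_r)\asymp r$ for $r\ge1$.

For a finite tree $t\subset\Z^3$, $\dext t$ and $\dint t$ are its diameters for $\|\cdot\|$ and for its own graph distance, and $|t|$ is its number of vertices. We set
\[
\sigma(t):=\max\{\dext t,\ (\dint t)^{1/\beta}\}.
\]
If $t,t'$ are intersecting subtrees of a tree, then $\sigma(t\cup t')\le\sigma(t)+\sigma(t')$. Also
\begin{equation}\label{eq:vol}
|t|^{1/3}\le\dext t+1 .
\end{equation}

\subsection{The loop-erased random walk}

Let $S$ be a simple random walk and $\LE$ chronological loop erasure. Let $r_1<r_2<r_3$ and $S(0)\in B_{r_1}$. Outside an event of probability $C(r_1/r_2+r_2/r_3)$, the walk does not return to $B_{r_1}$ after leaving $B_{r_2}$, nor to $B_{r_2}$ after leaving $B_{r_3}$. In that case
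\begin{equation}\label{eq:stable}
\LE(S[0,n])\cap B_{r_1}\text{ is the same for all $n\le\infty$ after the exit time of }B_{r_3}.
\end{equation}

Let $\Gamma=\LE(S[0,\infty))$ with $S(0)=0$, and let $\xi_s$ be its exit time from $B_s$. We use the following known results.

\begin{prop}\label{prop:inputs}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(\cite[Section 8]{Shi18}, \cite{LS19})} For $s,\lambda\ge1$, $\PP(\xi_s>\lambda s^\beta)\le Ce^{-c\lambda}$.
\item \textup{(\cite[Theorem 3.1]{SS18})} For all $L,\eps>0$ there is $\delta>0$ such that, for large $R$, the following holds with probability at least $1-\eps$. For every $y\in B_{LR}$ within distance $\delta R$ of $\Gamma$, an independent walk from $y$ hits $\Gamma$ before leaving $B(y,\eps R)$ with probability at least $1-\eps$.
\item \textup{(\cite{SS18,LSnat}, \cite[Theorems 1.1 and 1.8]{HLS24})} As $R\to\infty$, the curve $s\mapsto R^{-1}\Gamma(R^\beta s)$ converges in law, locally uniformly. The limit is almost surely injective and is a measurable function of its trace.
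\item \textup{(\cite[Theorem 1.1]{CLS26}; for polyhedra and dyadic scales, \cite{Koz07})} Let $D\ni0$ be a bounded Lipschitz domain. The trace of the loop erasure of $S$ stopped on leaving $RD$, divided by $R$, converges in law for the Hausdorff distance as $R\to\infty$ through integers.
\end{enumerate}
\end{prop}

Part (b) and the last sentence of (c) are stated in the references for walks stopped on leaving a ball. They pass to $\Gamma$ by \eqref{eq:stable}. By (a) and the bound on return probabilities, for every $L$,
\begin{equation}\label{eq:transient}
\lim_{M\to\infty}\ \sup_{R\ge1}\ \PP(\Gamma\text{ visits $B_{LR}$ after time }MR^\beta)=0 .
\end{equation}

\subsection{The UST, the 0-wired forest and Wilson's algorithm}

Let $\U$ be the UST of $\Z^3$ and $\U_0$ the $0$-wired forest, with laws $\PP$ and $\PP_0$. They are generated by Wilson's algorithm with roots $\{\infty\}$ and $\{0,\infty\}$ respectively \cite{BLPS01,JR08}. The component $\fT$ of $0$ in $\U_0$ is almost surely finite, and $\PP_0(x\in\fT)=G(0,x)/G_0$.

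In either forest, $\Gamma_x$ is the path from $x$ to its root. In $\U$ it has the law of $x+\Gamma$. We write $[x,y]$ for the path between $x$ and $y$ in $\U$, and $\fP(v)$ for the subtree of $\U$ on $\{x:v\in\Gamma_x\}$. Thus $\fP=\fP(0)$. We will use the mass-transport principle: if $m(x,y)\ge0$ is random and translation invariant in law, then $\E\sum_xm(x,0)=\E\sum_xm(0,x)$.

Let $(U_x)_{x\in\Z^3}$ be independent uniform variables on $[0,1]$, independent of everything else. For $r>0$ define
\[
\Lambda_r:=\{x:U_x\le r^{-3}\},\qquad
\cS_r(A):=\bigcup_{x\in\Lambda_r\cap A}\Gamma_x,\qquad \cS_r:=\cS_r(\Z^3).
\]
The random mesh $\Lambda_r$ has typical spacing $r$, and equals $\Z^3$ when $r\le1$. Two elementary facts will be used repeatedly:
\begin{gather}
\PP(x\in\Lambda_{r/2}\setminus\Lambda_r\mid\text{forest},\Lambda_r)\le8r^{-3},\label{eq:mark}\\
\PP(A\cap\Lambda_r=\varnothing)\ge1/4\quad\text{if $r\ge2$ and }|A|\le r^3.\label{eq:nomark}
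\end{gather}

\begin{lemma}\label{lem:hit}
Let $r\ge1$, $s>0$ and $y\in\Z^3$. Consider either $\U$, or $\U_0$ with $0\notin B(y,s)$. An independent walk $S$ from $y$ leaves $B(y,s)$ before hitting $\cS_r(B(y,s))$ with probability at most $Ce^{-cs/r}$.
\end{lemma}

\begin{proof}
We first find $K\ge1$ and $c>0$ with the following property. Let $D\subseteq\Z^3$ be arbitrary. Let $X$ be a walk from a uniform point of $B_r$, with hitting time $\tau_D\le\infty$ of $D$, and let $S'$ be an independent walk from $0$. Then
\begin{equation}\label{eq:onestep}
\PP\bigl(S'\text{ hits $D\cup\LE(X[0,\tau_D])$ before leaving }B_{Kr}\bigr)\ge c .
\end{equation}
By Proposition \ref{prop:inputs}(b), there is $K_1$ such that $S'$ hits $\LE(X[0,\infty))$ before leaving $B_{K_1r}$ with probability at least $3/4$. Choose $K_2>K_1$ so that \eqref{eq:stable} holds for $X$, with $r_1=K_1r$ and $r_3=K_2r$, with probability at least $7/8$. Put $K=2K_2$.

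If $X$ hits $D$ before leaving $B_{K_2r}$ with probability at most $1/4$, then \eqref{eq:onestep} holds with $c=3/8$. Otherwise let $G'$ be the Green function of $B_{Kr}$. For $w\in B_{K_2r}$, the average of $G'(x,w)$ over $x\in B_r$ is at most $C/r$, while $G'(0,w)\ge c/r$. The last-exit decomposition for $D\cap B_{K_2r}$ then shows that $S'$ hits $D$ before leaving $B_{Kr}$ with probability at least $c$. This proves \eqref{eq:onestep}.

For $1\le i\le s/(4Kr)-1$, let $z_i$ be the first point of $S$ at distance at least $4iKr$ from $y$. The balls $B(z_i,Kr)$ are disjoint and lie in $B(y,s)$, and $S$ leaves the $i$th ball before reaching $z_{i+1}$. When $S$ reaches $z_i$, reveal $\Lambda_r\cap B(z_i,r)$. With probability at least $1-e^{-1}$ this set is nonempty. In that case choose one of its points uniformly and run the next step of Wilson's algorithm from there. The chosen point is uniform in $B(z_i,r)$.

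The starting points depend only on $S$, the mesh and independent choices, so this procedure samples the forest correctly. By \eqref{eq:onestep}, whatever happened before, $S$ hits the current forest inside $B(z_i,Kr)$ with conditional probability at least $c$. The lemma follows.
\end{proof}

In $\U$, let $b(v,\cS)$ be the segment of $\Gamma_v$ from $v$ to its first vertex in $\cS$.

\begin{lemma}\label{lem:branch}
For $r\ge1$, $s>0$ and $y\in\Z^3$,
\begin{equation}\label{eq:onebranch}
\PP\bigl(\sigma\bigl(b(y,\cS_r(B(y,s)))\bigr)>s\bigr)\le Ce^{-c\sqrt{s/r}}.
\end{equation}
For $1\le r\le s\le\rho$,
\begin{equation}\label{eq:allbranch}
\PP\bigl(\exists v\in B_\rho:\ \sigma\bigl(b(v,\cS_r(B_{2\rho}))\bigr)>s\bigr)\le C(\rho/r)^3e^{-c\sqrt{s/r}}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:onebranch} we may assume $s\ge4r$. Put $s'=\sqrt{rs}\le s/2$. By Lemma \ref{lem:hit} and Wilson's algorithm, the branch stays in $B(y,s')$ except with probability $Ce^{-cs'/r}$. Its length is then at most the exit time of $\Gamma_y$ from that ball. By Proposition \ref{prop:inputs}(a), this time exceeds $s^\beta$ with probability at most $Ce^{-cs/s'}$.

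For \eqref{eq:allbranch}, put $r_k=2^{-k}r$ and $s_k=2^{-k/2}s/4$, so that $\sum_ks_k<s$. Let $\rho_0=2\rho$, $\rho_{k+1}=\rho_k-s_k$ and $\cS^k=\bigcup_{i\le k}\cS_{r_i}(B_{\rho_i})$. For $r_k>1$, call a point $x\in(\Lambda_{r_{k+1}}\setminus\Lambda_{r_k})\cap B_{\rho_{k+1}}$ bad if the event in \eqref{eq:onebranch} occurs with parameters $x,r_k,s_k$. By \eqref{eq:mark}, the expected number of bad points is at most
\[
C\sum_k(\rho/r_k)^3e^{-c\sqrt{s_k/r_k}}\le C(\rho/r)^3e^{-c'\sqrt{s/r}}.
\]
Suppose there is none. Since $B(x,s_k)\subseteq B_{\rho_k}$ for $x\in B_{\rho_{k+1}}$, every $v\in\cS^{k+1}$ satisfies $\sigma(b(v,\cS^k))\le s_k$. Also $\cS^k\supseteq B_\rho$ once $r_k\le1$. Subadditivity of $\sigma$ finishes the proof.
\end{proof}

\subsection{Finite subtrees}

In this subsection $R\to\infty$ through integers. The convergence of curves in the next proposition is essentially contained in \cite{ACHS21}, combined with \cite[Remark 1.10]{HLS24}. We give a proof, using the domain approximation idea of \cite{ACHS21}, because we also need capacities.

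\begin{prop}\label{prop:finite}
Let $z_0,\dots,z_k\in\R^3$ be distinct and let $\Gamma^i=\Gamma_{[Rz_i]}$ in $\U$. Put
\[
\eta^R_i(s)=R^{-1}\Gamma^i(R^\beta s),\qquad
s^R_{ij}=R^{-\beta}\min\{n:\Gamma^i(n)\in\Gamma^j\}.
\]
Then $(\eta_i^R,s_{ij}^R)_{i,j}$ converges in law. Let $t_R$ be the subtree spanned by the vertices $\Gamma^i(\lfloor R^\beta s\rfloor)$, for $(i,s)$ in a fixed finite set. Then $R^{-1}\dext t_R$, $R^{-\beta}\dint t_R$ and $R^{-1}\Cp(t_R)$ converge too, jointly with the above and for finitely many such sets.
\end{prop}

\begin{proof}
Let $T$ be a union of some of the $\Gamma^j$, and $S$ an independent walk from $[Rz_i]$. Proposition \ref{prop:inputs}(b) and the strong Markov property give two facts, each with probability arbitrarily close to $1$ for large $R$.
\begin{enumerate}[label=(\roman*)]
\item If $M$ is large, $S$ hits $T$ before leaving $B_{MR}$.
\item Given $\eps$, if $\delta$ is small, the part of $S$ between its first visit to the $\delta R$-neighbourhood of $T$ and its first visit to $T$ has diameter at most $\eps R$.
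\end{enumerate}

\emph{Subsequential limits are trees.} The curves are tight by Proposition \ref{prop:inputs}(c). The times $s^R_{ij}$ are tight by (i) and Proposition \ref{prop:inputs}(a). In any subsequential limit, the $\eta_i$ are injective, tend to infinity by \eqref{eq:transient}, and satisfy $\eta_i(s_{ij}+\cdot)=\eta_j(s_{ji}+\cdot)$. By (ii) and Wilson's algorithm, $\eta_i$ is constant between its first visit to $\eta_j$ and time $s_{ij}$. These two times are therefore equal.

It follows that $T_k:=\{\infty\}\cup\bigcup_{i\le k}\eta_i$ is a topological tree, and the trace of $\eta_i$ is its unique arc from $z_i$ to $\infty$. By Proposition \ref{prop:inputs}(c), $T_k$ determines the curves and the times $s_{ij}$, by a measurable rule that does not depend on the subsequence. So it suffices to show that the corresponding discrete sets $T^R_k$ converge in law, as compact subsets of $\R^3\cup\{\infty\}$.

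\emph{Convergence of $T_k^R$.} We use induction on $k$, the case $k=0$ being Proposition \ref{prop:inputs}(c). By Skorokhod's theorem, assume $T^R_{k-1}\to T_{k-1}$ almost surely. Since a walk rarely hits a small distant ball, $z_k\notin T_{k-1}$ almost surely. Choose, from a countable family, a bounded Lipschitz domain $D\ni z_k$ with closure disjoint from $T_{k-1}$, each of whose boundary points is within $\delta'$ of $T_{k-1}$ or outside $[-2M,2M]^3$.

Let $S$ start from $[Rz_k]$. Let $\tau$ be its hitting time of $RT^R_{k-1}$, and $\tau'$ its exit time from $[Rz_k]+R(D-z_k)$. For large $R$ we have $\tau'\le\tau$. Given $\eps$, choose $\delta$ by (ii), and let $\theta$ be the first time $S$ is within $\delta R$ of $RT^R_{k-1}$. Take $M$ large and $\delta'$ small. By (i) and a second use of (ii), with high probability $S[\tau',\tau]$ stays within $\delta R$ of $RT^R_{k-1}$. Then $\LE(S[0,\tau'])$ and $\LE(S[0,\tau])$ differ only in terminal segments contained in $S[\theta,\tau]$, so their Hausdorff distance is at most $\eps R$.

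Conditionally on $D$, the first of these paths converges after rescaling, by Proposition \ref{prop:inputs}(d). The second is the new branch of Wilson's algorithm. As $\eps$ is arbitrary, $T_k^R$ converges in law.

\emph{Diameters and capacities.} Take the convergence of the curves and times to be almost sure. Then $t_R/R$ converges to a finite union $t$ of arcs of the $\eta_i$, and both diameters converge. Let $t^\delta$ be a finite union of dyadic cubes that is a neighbourhood of $t$ and lies within $\delta$ of it. By the invariance principle, $R^{-1}\Cp(Rt^\delta\cap\Z^3)$ converges to a fixed multiple of the Newtonian capacity of $t^\delta$. For large $R$ it bounds $R^{-1}\Cp(t_R)$ from above.

For the lower bound, remove from $t^\delta$ the $\eps$-balls around the endpoints of the arcs. This lowers the discrete capacity by $O(\eps R)$. Since $\eta_i$ is injective and tends to infinity, the portion of $\Gamma^i$ close to what remains of an arc of $\eta_i$ belongs to $t_R$. By Proposition \ref{prop:inputs}(b), a walk from any remaining point therefore hits $t_R$ with probability at least $1-\eps$, on an event whose probability tends to $1$ as $R\to\infty$ and then $\delta\to0$. On this event
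\[
\Cp(t_R)\ge(1-\eps)\bigl(\Cp(Rt^\delta\cap\Z^3)-C\eps R\bigr).
\]
Letting $\delta\to0$ and then $\eps\to0$ shows that $R^{-1}\Cp(t_R)$ converges in probability.
\end{proof}

Next we approximate $\Phi$ using finitely many vertices. Fix $L\ge1$ and a Lipschitz function $f$ on $[0,\infty)^3$ supported in $[0,L]^3$. For small $\eps,h>0$ let
\[
X:=\Lambda_{\eps R}\cap B_{4LR},\qquad
Z:=\{\Gamma_x(\lfloor jhR^\beta\rfloor):\ x\in X\cup\{0\},\ 0\le j\le h^{-2}\}.
\]
For a finite subtree $t\ni0$ of $\U$, let $\hat t$ be the subtree spanned by $t\cap Z$, and set
\[
\hat\Phi(t):=\bigl(\dext\hat t,\ (\dint\hat t)^{1/\beta},\ \eps R\,|t\cap X|^{1/3}\bigr).
\]
This depends on $t$ only through $t\cap Z$.

\begin{lemma}\label{lem:approx}
Fix $A<\infty$. Consider random pairs $(\U,t)$, independent of the mesh, in which $t\ni0$ is a finite subtree of $\U$ and the law of $\U$ has a density of $L^2$-norm at most $A$ with respect to the UST law. Then, with the supremum over all such pairs,
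\[
\lim_{\eps\to0}\ \limsup_{h\to0}\ \limsup_{R\to\infty}\ \sup\ \E\bigl|f(\Phi(t)/R)-f(\hat\Phi(t)/R)\bigr|=0 .
\]
\end{lemma}

\begin{proof}
Let $\cS=\bigcup_{x\in X\cup\{0\}}\Gamma_x$, and consider the event that both of the following hold.
\begin{itemize}
\item Every $v\in B_{2LR}$ has $\sigma(b(v,\cS))\le\sqrt\eps R$.
\item For each $x\in X\cup\{0\}$, the path $\Gamma_x$ avoids $B_{2LR}$ after time $R^\beta/(2h)$, and its subpaths in $B_{2LR}$ with at most $hR^\beta+1$ steps have $\sigma\le\sqrt\eps R$.
\end{itemize}
Under the UST law, the probability of this event tends to $1$ in the stated order of limits. This follows from \eqref{eq:allbranch}, \eqref{eq:transient} and Proposition \ref{prop:inputs}(c), since $\E|X|$ is bounded for fixed $\eps$. By Cauchy--Schwarz the same holds under the laws considered.

On this event, let $v\in t$ with $[v,0]\subseteq B_{2LR}$. The path $[v,0]\subseteq t$ follows $b(v,\cS)$, then some $\Gamma_x$, then $\Gamma_0$ backwards. It therefore reaches $Z$ along a segment with $\sigma\le3\sqrt\eps R$.

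If $t\not\subseteq B_{2LR}$, it follows that both $t$ and $\hat t$ have extrinsic diameter above $LR$, so both values of $f$ vanish. If $t\subseteq B_{2LR}$, the first two coordinates of $\Phi(t)$ and $\hat\Phi(t)$ differ by at most $6\sqrt\eps R$. Finally, given such a tree $t$, the variable $(\eps R)^3|t\cap X|$ has mean $|t|$ and variance at most $CL^3\eps^3R^6$. This controls the third coordinate.
\end{proof}

For fixed $\eps$, the set $X$ is within total variation distance $o(1)$ of $\{[Rz_1],\dots,[Rz_k]\}$, where the $z_i$ form a Poisson process of intensity $\eps^{-3}$ in $[-4L,4L]^3$. We may thus study $\hat\Phi$ by conditioning on these points and applying Proposition \ref{prop:finite} with $z_0=0$.

\subsection{The Abelian sandpile and its waves}

A vertex of $\Z^3$ holding at least $6$ grains may topple, passing one grain to each neighbour. The law $\mathbf P$ is the limit of the uniform measures on recurrent configurations in boxes. J\'arai and Redig \cite{JR08} showed that the avalanche started by one extra grain at $0$ is almost surely finite, and that the number $N(x)$ of topplings at $x$ satisfies Dhar's formula
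\begin{equation}\label{eq:dhar}
\mathbf E N(x)=G(0,x)/6 .
\end{equation}

A \emph{wave} consists of toppling $0$ once and then stabilizing all other vertices. Waves are repeated while $0$ is unstable, so there are $N(0)$ of them. Each vertex topples at most once in a wave. We write $W_k$ for the set toppled in the $k$th wave and $W_{\rm last}$ for the last of these sets. Waves that do not occur are empty. The origin holds exactly $6$ grains at the start of each wave, so a wave is the last one exactly when it misses a neighbour of $0$.

The following facts are known \cite{IKP94,JR08,BHJ17}. We recall how they pass to infinite volume.

\begin{lemma}\label{lem:waves}
For every finite set $A\ni0$, identifying trees with their vertex sets,
\begin{gather}
\sum_{k\ge1}\mathbf P(W_k=A)=g\,\PP_0(\fT=A),\label{eq:waves}\\
\tfrac16\,\PP(\fP=A)\le\mathbf P(W_{\rm last}=A)\le\PP(\fP=A).\label{eq:last}
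\end{gather}
\end{lemma}

\begin{proof}
In a wired box, the burning bijection matches pairs (recurrent configuration, wave) with two-component spanning forests separating $0$ from the boundary. Under it, the wave is the component of $0$. The ratio of the number of such forests to the number of spanning trees tends to $g$. An event specifying $W_1,\dots,W_k$ depends on finitely many heights, so Fatou's lemma gives ``$\le$'' in \eqref{eq:waves}. By \eqref{eq:dhar}, both sides sum to $g$ over $A$. Hence equality holds.

Let $m(A)\le6$ be the number of neighbours of $0$ outside $A$. Deleting the first edge of $\Gamma_0$ in a box and passing to the limit gives $\PP(\fP=A)=g\,m(A)\PP_0(\fT=A)$. On the other hand, $\mathbf P(W_{\rm last}=A)=g\,\mathbf 1_{m(A)\ge1}\PP_0(\fT=A)$ by \eqref{eq:waves}.
\end{proof}

\section{Estimates for the past of the origin}\label{sec:past}

The following criterion will be applied to both trees.

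\begin{lemma}\label{lem:criterion}
Let $t$ be a random finite tree in $\Z^3$ and $\kappa>0$. Suppose that:
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $\PP(\sigma(t)\ge R)\le CR^{-\kappa}$ for all $R\ge1$;
\item $\lim_{\eps\to0}\limsup_{R\to\infty}R^\kappa\,\PP(\sigma(t)\ge R,\ |t|\le\eps R^3)=0$;
\item for every compactly supported Lipschitz $f$, the quantity $R^{\kappa-3}\,\E[|t|f(\Phi(t)/R)]$ converges as $R\to\infty$ through integers.
\end{enumerate}
Then the conclusion of Theorem \ref{thm:joint} holds, except that $\mathsf n$ may be zero. Moreover, $R^\kappa\PP(\Phi_i(t)\ge R)$ has a finite limit for $i=1,2,3$.
\end{lemma}

\begin{proof}
Let $\mathsf n_R=R^\kappa\PP(\Phi(t)/R\in\cdot)$. If $f$ is Lipschitz with compact support in $\{v_3>0\}$, then (T3) applied to $f(v)/v_3^3$ shows that $\int f\,d\mathsf n_R$ converges along integers. By (T1) and \eqref{eq:vol}, replacing $R$ by $\lfloor R\rfloor$ changes this integral by $o(1)$.

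For each $a>0$, (T1), (T2) and \eqref{eq:vol} show that the restrictions of $\mathsf n_R$ to $\{\|v\|\ge a\}$ have bounded mass and are asymptotically tight in $\{v_3>0\}$. This gives the convergence to a measure $\mathsf n$. Homogeneity follows from $\mathsf n_{\lambda R}(\cdot)=\lambda^\kappa\mathsf n_R(\lambda\,\cdot)$. It implies $\mathsf n(v_i=1)=0$, so $\mathsf n_R(v_i\ge1)\to\mathsf n(v_i\ge1)$.
\end{proof}

\subsection{Up-to-constant estimates}

\begin{prop}\label{prop:pastupper}
The past satisfies \textup{(T1)} and \textup{(T2)} with $\kappa=\gamma$.
\end{prop}

\begin{proof}
For $r>1$, let $A_r$ be the event that $\fP$ meets $\Lambda_{r/2}$ but not $\Lambda_r$. Note that $v\notin\cS_r$ if and only if $\fP(v)\cap\Lambda_r=\varnothing$. Let each $x\in\Lambda_{r/2}\setminus\Lambda_r$ send unit mass to each $v\in\Gamma_x\setminus\cS_r$. On $A_r$ the origin receives mass at least $1$. Put $\ell_r=|\Gamma_0\setminus\cS_r|$. By \eqref{eq:onebranch}, $\E\ell_r^2\le Cr^{2\beta}$. Mass transport and \eqref{eq:mark} give
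\begin{equation}\label{eq:Ar}
\PP(A_r)\le8r^{-3}\,\E\ell_r\le Cr^{-\gamma}.
\end{equation}

Now let $R\ge5r$, and send mass only to those $v$ with $\sigma(\fP(v))\ge R$. This gives
\[
\PP(A_r,\ \sigma(\fP)\ge R)\le8r^{-3}\,\E[\ell_r\mathbf 1_H]\le Cr^{-\gamma}\,\PP(H)^{1/2},
\]
where $H$ is the event that some $v\in\Gamma_0\setminus\cS_r$ has $\sigma(\fP(v))\ge R$.

We claim that on $H$ some $w\in B_R$ has $\sigma(b(w,\cS_r))\ge R/4$. If $v\notin B_{R/4}$, take $w=0$. Otherwise, by subadditivity, some $w\in\fP(v)$ has $\sigma([w,v])\ge R/4$. Choose it as close to $v$ in the tree as possible. Then $\|w-v\|\le R/4+1$, and $[w,v]$ avoids $\cS_r$. This proves the claim. By \eqref{eq:allbranch} with $s=R/5$ and $\rho=R$,
\[
\PP(A_r,\ \sigma(\fP)\ge R)\le Cr^{-\gamma}(R/r)^{3/2}e^{-c\sqrt{R/r}}\le CR^{-\gamma}e^{-c'\sqrt{R/r}}.
\]

If $\fP\cap\Lambda_{\eps R}=\varnothing$, then $A_r$ occurs for some $r=2^{-k}\eps R>1$ with $k\ge0$. Summing over $k$, for $\eps\le1/5$ we obtain
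\begin{equation}\label{eq:pastnomark}
\PP(\sigma(\fP)\ge R,\ \fP\cap\Lambda_{\eps R}=\varnothing)\le Ce^{-c/\sqrt\eps}R^{-\gamma}.
\end{equation}
Together with \eqref{eq:nomark}, this proves (T2).

Since $\fP$ is finite, if it meets $\Lambda_{R/5}$ then $A_r$ occurs for some $r=2^kR/5$ with $k\ge1$. For $R\ge5$, this has probability at most $CR^{-\gamma}$ by \eqref{eq:Ar}. Adding \eqref{eq:pastnomark} with $\eps=1/5$ proves (T1).
\end{proof}

\subsection{Exact asymptotics}

\begin{proof}[Proof of Theorem \ref{thm:past} and of Theorem \ref{thm:joint} for $\fP$]
We check (T3). Let $f$ be Lipschitz and supported in $[0,L]^3$, and put $t_s=\fP(\Gamma_0(\lfloor sR^\beta\rfloor))$. Let each $v$ send mass $f(\Phi(\fP(v))/R)$ to every vertex of $\fP(v)$, treating the positive and negative parts of $f$ separately. Mass transport gives
\begin{equation}\label{eq:spine}
R^{-\beta}\,\E\bigl[|\fP|f(\Phi(\fP)/R)\bigr]=\int_0^{L^\beta+1}\E f(\Phi(t_s)/R)\,ds .
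\end{equation}
Larger $s$ do not contribute, because $\dint t_s\ge\lfloor sR^\beta\rfloor$.

By Lemma \ref{lem:approx}, it suffices to prove that the right side converges with $\hat\Phi$ in place of $\Phi$, for fixed $\eps$ and $h$. Condition on the Poisson points. For integers $m,n\ge0$, the vertex $\Gamma^i(m)$ lies in $\fP(\Gamma^0(n))$ if and only if
\[
n\ge R^\beta s^R_{0i}\quad\text{and}\quad m-R^\beta s^R_{i0}\le n-R^\beta s^R_{0i}.
\]
So $t_s\cap Z$ is determined by finitely many inequalities between $s$ and the times $s^R_{ij}$. For all but countably many $s$, the limiting inequalities are almost surely not equalities. For such $s$, Proposition \ref{prop:finite} shows that $\hat\Phi(t_s)/R$ converges in law. Bounded convergence proves (T3).

Lemma \ref{lem:criterion} now gives finite limits $a_1,a_2,a_3$, and it remains to show that they are positive. By mass transport and Proposition \ref{prop:inputs}(c),
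\[
\E|\fP\cap B_R|=\E|\Gamma_0\cap B_R|\ge cR^\beta .
\]
If $a_3$ were zero, the left side would be at most $\sum_{n\le|B_R|}\PP(|\fP|\ge n)=o(R^{3-\gamma})=o(R^\beta)$. Hence $a_3>0$, and then $a_1>0$ by \eqref{eq:vol}.

Finally, by mass transport the expected number of vertices of $\fP$ within tree distance $n$ of $0$ is $n+1$. Therefore
\[
R^\gamma\,\PP(|\fP|\ge R^3,\ \dint\fP\le\delta R^\beta)\le\delta+R^{-\beta}.
\]
Taking $\delta<a_3$ shows that $a_2>0$.
\end{proof}

\section{Estimates for the 0-tree}\label{sec:zero}

\subsection{The coupling with the UST}

\begin{proof}[Proof of Theorem \ref{thm:coupling}]
Let $t\ni0$ be a finite tree, and let $K$ be a large box with its exterior wired to a vertex $\partial$. In a finite graph, the number of two-component spanning forests separating a vertex from $\partial$ equals the number of spanning trees times the effective resistance $\mathcal R$ between the two. Apply this to $K$, and to $K$ with $t$ contracted. Writing $\PP^K$ and $\PP_0^K$ for the finite-volume laws, we get
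\[
\PP_0^K(t\subseteq\fT)=\PP^K(t\subseteq\U)\,\frac{\mathcal R(t\leftrightarrow\partial)}{\mathcal R(0\leftrightarrow\partial)} .
\]
As $K$ grows, the ratio tends to $\Cp(\{0\})/\Cp(t)$. Thus $\PP_0(t\subseteq\fT)=\PP(t\subseteq\U)/(G_0\Cp(t))$.

The interlacement trajectories that hit $t$ arrive at rate $\Cp(t)$, and those that hit $0$ arrive at rate $\Cp(\{0\})$. We have $T_x\ge T_0$ for all $x\in t$ exactly when the first trajectory to hit $t$ visits $0$. Hence
\begin{equation}\label{eq:incl}
\PP(t\subseteq\cC\mid\U)=\frac{\mathbf 1\{t\subseteq\U\}}{G_0\Cp(t)} .
\end{equation}
So $\cC$ and $\fT$ contain each such $t$ with the same probability. These events, together with the empty event, form a $\pi$-system that generates the $\sigma$-field on subtrees containing $0$. The two laws therefore agree.
\end{proof}

\begin{lemma}\label{lem:cap}
For $x\ne0$, $\E[\Cp([0,x])^{-2}]\le C\|x\|^{-2}$.
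\end{lemma}

\begin{proof}
Let $s=\|x\|/3$, and let $\omega$ be the part of $\Gamma_0$ before its first exit from $B_s$. The path $[0,x]$ contains either $\omega$ or the corresponding part of $\Gamma_x$. It is thus enough to bound $\E[\Cp(\omega)^{-2}]$.

Let $1\le\lambda\le s$ and $r=s/\lambda$. By Lemma \ref{lem:hit}, $\omega$ meets $\cS_r(B_s)$ except with probability $Ce^{-c\lambda}$. On the other hand, by Wilson's algorithm, the conditional probability given $\Gamma_0$ that it does so is at most
\[
r^{-3}\sum_{y\in B_s}\sum_{w\in\omega}G(y,w)e_\omega(w)\le C_1\lambda^3\Cp(\omega)/s .
\]
It follows that
\[
\PP\bigl(\Cp(\omega)\le s/(2C_1\lambda^3)\bigr)\le2Ce^{-c\lambda}.
\]
Taking $C_1\ge G_0$, this also holds for $\lambda>\max(s,1)$, since $\Cp(\omega)\ge1/G_0$. The lemma follows by integration.
\end{proof}

\subsection{Up-to-constant estimates}

\begin{prop}\label{prop:zeroupper}
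The $0$-tree satisfies \textup{(T1)} and \textup{(T2)} with $\kappa=1$.
\end{prop}

\begin{proof}
Write $\rad t=\max_{x\in t}\|x\|$. For an integer $\rho\ge2$, let $Q_\rho=\{x:\rho/2\le\|x\|\le2\rho\}$. We first show that, for $0<\eps\le1$,
\begin{equation}\label{eq:zeronomark}
\PP_0(\rad\fT\ge\rho,\ \fT\cap\Lambda_{\eps\rho}\cap Q_\rho=\varnothing)\le Ce^{-c/\sqrt\eps}\rho^{-1}.
\end{equation}

Put $r_k=2^{-k}\eps\rho$ and $s_k=\sqrt{r_k\rho}/8$, so that $\sum_ks_k<\rho/2$. For $r_k>1$, call $y\in Q_\rho$ \emph{$k$-isolated} if
\[
y\in\fT\cap\Lambda_{r_{k+1}}\quad\text{and}\quad\fT\cap\Lambda_{r_k}\cap B(y,s_k)=\varnothing .
\]
Suppose $\rad\fT\ge\rho$ and there are no isolated points. Start from a vertex of $\fT$ of norm $\rho$, which lies in $\Lambda_{r_k}$ as soon as $r_k\le1$. We can then move within $\fT$ to successively coarser meshes, by steps of size at most $s_k$. We end in $\fT\cap\Lambda_{\eps\rho}\cap Q_\rho$. So it suffices to bound the expected number of isolated points.

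Run Wilson's algorithm first from $\Lambda_{r_k}\cap B(y,s_k)$, and then from $y$. If $y$ is $k$-isolated, the first paths all go to infinity. The walk from $y$ must leave $B(y,s_k)$ without hitting them, and must afterwards hit $0$. By Lemma \ref{lem:hit}, the strong Markov property and \eqref{eq:mark},
\[
\PP_0(y\text{ is $k$-isolated})\le Cr_k^{-3}e^{-c\sqrt{\rho/r_k}}\rho^{-1}.
\]
Summing over $y$ and $k$ proves \eqref{eq:zeronomark}. Taking $\eps=1$ gives
\begin{equation}\label{eq:rad}
\PP_0(\rad\fT\ge\rho)\le C\rho^{-1}+\rho^{-3}\sum_{x\in Q_\rho}\PP_0(x\in\fT)\le C\rho^{-1}.
\end{equation}

We next control the intrinsic diameter. For $\rho\le R$, let $H$ be the event that $\U$ contains a path in $B_{2\rho}$ of length at least $R^\beta$. At least half of such a path is a segment of some $\Gamma_v$. It therefore contains at least $R^\beta/4$ vertices whose pasts have $\sigma\ge R/4$. Proposition \ref{prop:pastupper} and Markov's inequality give
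\[
\PP(H)\le C\rho^3R^{-\gamma-\beta}=C(\rho/R)^3 .
\]
By Theorem \ref{thm:coupling}, \eqref{eq:zeronomark}, \eqref{eq:incl}, Cauchy--Schwarz and Lemma \ref{lem:cap},
\begin{align*}
\PP_0(\rho\le\rad\fT<2\rho,\ \dint\fT\ge R^\beta)
&\le\frac{Ce^{-c/\sqrt\eps}}{\rho}+\frac1{(\eps\rho)^{3}}\sum_{x\in Q_\rho}\E\frac{\mathbf 1_H}{G_0\Cp([0,x])}\\
&\le\frac C\rho\Bigl(e^{-c/\sqrt\eps}+\eps^{-3}(\rho/R)^{3/2}\Bigr).
\end{align*}
With $\eps=(\rho/R)^{1/12}$, the right side is at most $CR^{-1}(\rho/R)^{1/4}$. Summing over dyadic $\rho$, for $\delta\le1/4$ and large $R$ we get
\[
\PP_0(\sigma(\fT)\ge R,\ \rad\fT\le\delta R)\le C\delta^{1/4}R^{-1}.
\]
Combined with \eqref{eq:rad}, this proves (T1). Combined with \eqref{eq:zeronomark} for $\rho=\lfloor\delta R\rfloor$ and with \eqref{eq:nomark}, it proves (T2), on letting $\eps\to0$ and then $\delta\to0$.
\end{proof}

\subsection{Exact asymptotics}

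\begin{proof}[Proof of Theorem \ref{thm:zero} and of Theorem \ref{thm:joint} for $\fT$]
We check (T3) for $\cC$. For Lipschitz $f$ supported in $[0,L]^3$,
\[
R^{-2}\,\E\bigl[|\cC|f(\Phi(\cC)/R)\bigr]=\int_{\R^3}R\,\E\bigl[f(\Phi(\cC)/R);\ [Rz]\in\cC\bigr]\,dz .
\]
The integrand vanishes for $\|z\|>L+1$ and is bounded by $C\|f\|_\infty/\|z\|$. It therefore suffices to prove that it converges for each $z\ne0$. Fix $z$ and put $x=[Rz]$.

By \eqref{eq:incl}, conditioning on $x\in\cC$ gives $\U$ the density $1/(G(0,x)\Cp([0,x]))$. This is bounded in $L^2$ by Lemma \ref{lem:cap}. Since $R\,\PP(x\in\cC)$ is bounded, Lemma \ref{lem:approx} lets us replace $\Phi$ by $\hat\Phi$, with $\eps$ and $h$ fixed.

Condition on the Poisson points, and add $z$ to the list of points in Proposition \ref{prop:finite}. The vertices of $Z$ are indexed by a fixed finite set $I$. For $J\subseteq I$, let $t_J$ be the subtree of $\U$ spanned by $0$, $x$ and the vertices indexed by $J$. Let $J_{\cC}$ be the set of indices whose vertices lie in $\cC$. By \eqref{eq:incl} and inclusion--exclusion,
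\[
R\,\PP(x\in\cC,\ J_{\cC}=J\mid\U)=\frac1{G_0}\sum_{J\subseteq J'\subseteq I}(-1)^{|J'\setminus J|}\frac{R}{\Cp(t_{J'})} .
\]
On $\{J_{\cC}=J\}$, the vector $\hat\Phi(\cC)/R$ is a function of $J$ and $\U$. By Proposition \ref{prop:finite}, these vectors converge in law jointly with all the $\Cp(t_{J'})/R$.

Each term $R/\Cp(t_{J'})$ is at most $R/\Cp([0,x])$, which is bounded in $L^2$. So the limiting capacities are positive and the terms are uniformly integrable. Hence $R\,\E[f(\hat\Phi(\cC)/R);x\in\cC]$ converges conditionally on the Poisson points. It is bounded uniformly in those points, and (T3) follows.

Lemma \ref{lem:criterion} gives finite limits $b_1,b_2,b_3$. Since $\E_0|\fT\cap B_R|\asymp R^2$, the argument used for $a_3$ gives $b_3>0$, and then $b_1>0$ by \eqref{eq:vol}. Finally, by Proposition \ref{prop:inputs}(c), $\Gamma_0[0,n]\subseteq B_{Cn^{1/\beta}}$ with probability at least $1/2$. So \eqref{eq:incl} gives
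\[
\PP_0(\dint\fT\ge n)\ge\E\frac1{G_0\Cp(\Gamma_0[0,n])}\ge cn^{-1/\beta},
\]
and $b_2>0$.
\end{proof}

\section{Application to the Abelian sandpile}\label{sec:sand}

\begin{proof}[Proof of Theorem \ref{thm:sand}]
The asymptotics for waves follow from \eqref{eq:waves} and Theorem \ref{thm:zero}. The lower bounds follow from \eqref{eq:last} and Theorem \ref{thm:past}, because $W_{\rm last}\subseteq\AvC$.

The cluster $\AvC$ is the union of the waves, each of which contains $0$. By \eqref{eq:waves} and \eqref{eq:rad},
\[
\mathbf P(\AvC\not\subseteq B_m)\le g\,\PP_0(\fT\not\subseteq B_m)\le C/m .
\]
This gives the upper bound for the diameter. For the number of topplings we use the truncation of \cite{Hut20,LLS26}. By \eqref{eq:dhar},
\[
\mathbf P(\Av\ge n)\le\mathbf P(\AvC\not\subseteq B_m)+\frac1n\sum_{x\in B_m}\mathbf EN(x)\le\frac Cm+\frac{Cm^2}n .
\]
Take $m=n^{1/3}$.
\end{proof}

Lemmas 2.14 and 2.15 of \cite{LLS26} assert that $\mathbf P(\dext W_1\ge R)=g\,\PP_0(\dext\fT\ge R)$, where our $g$ is their $G(0,0)$. By \eqref{eq:waves}, this would force all later waves to be single points. The proof there extends a recurrent configuration on $K\setminus\{0\}$ by the maximal height at $0$. That extension need not be recurrent on $K$, and when it is not, it corresponds to a later wave. The discrepancy is of leading order.

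\begin{prop}\label{prop:first}
For all large $R$, $\sum_{k\ge2}\mathbf P(\dext W_k\ge R)\ge c/R$. Consequently
\[
\limsup_{R\to\infty}\frac{\mathbf P(\dext W_1\ge R)}{g\,\PP_0(\dext\fT\ge R)}<1 .
\]
\end{prop}

\begin{proof}
We use the observation of \cite{PKI96} that a wave repeats its predecessor until it reaches the predecessor's boundary. Let $R$ be an integer and suppose $W_k\supseteq B_{R+1}$. Then the $k$th wave leaves all heights in $B_R$ unchanged, so there is a $(k+1)$st wave. The topplings of the $k$th wave, up to and including the first one at a vertex of norm $R$, take place in $B_R$ and are legal again. Hence $\dext W_{k+1}\ge R$.

Let $t$ be the subtree of $\U$ spanned by $B_{R+1}$. By \eqref{eq:waves}, Theorem \ref{thm:coupling} and \eqref{eq:incl},
\[
\sum_{k\ge2}\mathbf P(\dext W_k\ge R)\ge g\,\PP_0(\fT\supseteq B_{R+1})=g\,\E\frac1{G_0\Cp(t)} .
\]
It remains to see that $t\subseteq B_{MR}$ with probability at least $1/2$, for some constant $M$. By \eqref{eq:allbranch} with $r=\eps R$, $s=R$, $\rho=2R$ and $\eps$ small, with high probability every vertex of $B_{R+1}$ joins $\cS_{\eps R}(B_{4R})$ inside $B_{3R}$. The number of paths forming this set is tight. For large $M$, with high probability they all merge with $\Gamma_0$ before leaving $B_{MR}$, and $\Gamma_0$ does not return to $B_{3R}$ after leaving $B_{MR}$. Together with the tightness of the merging times on $\Gamma_0$ from Proposition \ref{prop:finite}, this gives $t\subseteq B_{MR}$ after increasing $M$. Thus $\Cp(t)\le CR$ with probability at least $1/2$.

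The second assertion follows from \eqref{eq:waves} and Theorem \ref{thm:zero}.
\end{proof}

\begin{rmk}
Let $M_R$ be the number of waves that leave $B_R$. By \eqref{eq:waves} and Theorem \ref{thm:zero}, $\mathbf EM_R\asymp1/R$. The lower bound $\mathbf P(\dext\AvC\ge R)\ge c/R$ is therefore equivalent to
\[
\sup_R\mathbf E[M_R\mid M_R\ge1]<\infty .
\]
This concerns the joint law of successive waves, which the one-wave correspondence \eqref{eq:waves} does not describe. We leave it open.
\end{rmk}

\end{document}
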